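\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{itheorem}{Main Theorem}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Cycles and gaps in Hochschild (co)homology]
{Cycles in minimal resolutions and gaps in Hochschild (co)homology}
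\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Avramov and Iyengar detects smoothness of a commutative algebra
from gaps in its Hochschild homology or cohomology with coefficients in a
finite module $M$. A short proof is given, using only Koszul complexes and
elementary properties of minimal free resolutions. It also shows that the
length of the gaps required in cohomology can be measured by the depth of
$M$, in place of its dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a commutative algebra $S$ over a commutative noetherian ring $K$. For
every $S$-module $M$, the module of K\"ahler differentials $\Omega_{S|K}$ is
linked to Hochschild homology and cohomology by natural $S$-linear maps
\begin{align*}
\lambda_n^M&\colon(\ext^n_S\Omega_{S|K})\otimes_SM\lra\HH_n(S|K;M)\\
\lambda^n_M&\colon\HH^n(S|K;M)\lra\Hom_S(\ext^n_S\Omega_{S|K},M)
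\end{align*}
Our purpose is to give an elementary proof of the theorem below. Apart from
condition (iv$^*$), it is the main result of Avramov and Iyengar \cite{AI}.

\begin{itheorem}
Assume that $S$ is flat and essentially of finite type over $K$. Let $M$ be a
finite $S$-module and $\fq$ a prime ideal of $S$ such that $M_\fq\ne0$. The
first three conditions below are equivalent. If $S$ is projective as a
$K$-module, then all six are equivalent.
\begin{enumerate}
\item[\rm(i)]
$S_\fq$ is smooth over $K$.
\item[\rm(ii$_*$)]
$\Omega_{S_\fq|K}$ is projective over $S_\fq$, and $(\lambda_n^M)_\fq$ is
bijective for all $n$.
\item[\rm(iii$_*$)]
For some even $n\ge0$ and for some odd $n\ge0$ one has $\HH_n(S|K;M)_\fq=0$.
\item[\rm(ii$^*$)]
$(\lambda^n_M)_\fq$ is bijective for all $n$.
\item[\rm(iii$^*$)]
For some even $n\ge0$ and for some odd $n\ge0$ one has
\[
\HH^{n+i}(S|K;M)_\fq=0\quad\text{whenever}\quad0\le i\le\dim_{S_\fq}M_\fq
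\]
\item[\rm(iv$^*$)]
For some even $n\ge0$ and for some odd $n\ge0$ one has
\[
\HH^{n+i}(S|K;M)_\fq=0\quad\text{whenever}\quad0\le i\le\depth_{S_\fq}M_\fq
\]
\end{enumerate}
\end{itheorem}

Here \emph{finite} means finitely generated. The algebras \emph{essentially
of finite type} are the localizations of finitely generated ones. Such an
algebra is \emph{smooth} when it is flat and its fibers are geometrically
regular.

At the end of \cite{AI} it is asked whether shorter intervals suffice in
(iii$^*$). Condition (iv$^*$) shows that they do whenever $M_\fq$ is not
Cohen--Macaulay. In particular:

\begin{Corollary}
In the setting of the theorem, let $S$ be projective over $K$. If
$\HH^n(S|K;M)_\fq$ vanishes for $(\depth_{S_\fq}M_\fq+2)$ consecutive integers
$n\ge0$, then $S_\fq$ is smooth over $K$.
\end{Corollary}

\begin{proof}
The two smallest of these integers satisfy (iv$^*$).
\end{proof}

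\medskip

\noindent{\bf Antecedents.}\
The results that preceded \cite{AI} concern the case $M=S$.

\medskip

\noindent\emph{Smooth algebras}.
The computation of their (co)homology goes back to Hochschild, Kostant, and
Rosenberg \cite{HKR} over perfect fields, and to Andr\'e \cite{An} over
noetherian rings. We include the usual argument with Koszul complexes.

\medskip

\noindent\emph{Gaps in homology}.
Over fields, smoothness was deduced from such gaps by Avramov and
Vigu\'e-Poirrier \cite{AV} and, in characteristic zero, by the Buenos Aires
Cyclic Homology Group \cite{BACH}. Rodicio \cite{Ro} treated arbitrary $K$
by means of a theorem on algebra retracts, and we work in the same framework.

\medskip

\noindent\emph{Gaps in cohomology}.
Gorenstein rings had been handled by Blanco and Majadas; see the introduction
of \cite{AI} for this and related work.

\medskip

\noindent{\bf Method.}\
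The only earlier proof of the full theorem known to us is the one in
\cite{AI}. It has two substantial components.

The first is a theorem of Avramov and Rahbar-Rochandel, see
\cite[(2.5)]{Le}, which extends work of Gulliksen \cite{Gu} and Schoeller
\cite{Sc}: the acyclic closure of a large homomorphism is a minimal
resolution. It is used to show that certain explicit cycles are not
boundaries. We take the same cycles and obtain this conclusion directly from
the comparison theorem for resolutions; see Lemma \ref{lowering}. Acyclic
closures and divided powers are not needed. The idea of testing elements with
operators that lower degrees is Gulliksen's, who extended derivations to an
entire acyclic closure. The point here is that it suffices to lift them, up to
homotopy, to an ordinary resolution of the residue field.

The second component transfers the result from homology to cohomology. It
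involves coefficients in complexes, completion, dualizing complexes, and a
spectral sequence. We replace it by evaluating a cocycle with values in the
socle on the cycle already constructed, and then inducing on depth; see
Theorem \ref{gaps}.

The paper \cite{AI} also contains numerical bounds and statements about
complexes. They are not part of the Main Theorem, and are neither used nor
reproved here.

\medskip

\noindent{\bf Conventions.}\
Rings are commutative, and local rings are noetherian. Over a local ring
$(R,\fm,k)$, a \emph{minimal complex} is a complex $C$ of finite free modules
with $C_n=0$ for $n<0$ and $\dd(C)\subseteq\fm C$. A \emph{chain map of degree
$-d$} is a family of linear maps $\theta\colon C_n\to C'_{n-d}$ with
$\dd\theta=(-1)^d\theta\dd$. A \emph{morphism} is a chain map of degree $0$.

\section{Cycles in minimal resolutions}

In this section and the next, $\vf\colon(R,\fm,k)\to(S,\fn,k)$ is a
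homomorphism of local rings that has a \emph{section}, that is, a ring
homomorphism $\psi\colon S\to R$ with $\vf\psi=\id_S$. We set $I=\Ker\vf$ and
write $c$ for the minimal number of generators of $I$. The map $\vf$ is
\emph{complete intersection}, or \emph{c.i.}, if some regular sequence
generates $I$.

Let $F$ be a minimal free resolution of $S$ over $R$, with $F_0=R$, and let
$\eps\colon R\to k$ be the residue map.

\begin{theorem}\label{cycles}
If $\vf$ is not c.i., then for every $n\ge0$ with $n\equiv c\pmod2$ there is
an element $w\in F_n$ such that
\[
w\notin\fm F\qquad\text{and}\qquad\dd(w)\in IF
\]
\end{theorem}

We prepare for the proof with two known facts. The first one is due to Herzog
\cite[Theorem 1]{He}; it is the only place where the section is used.

\begin{chunk}\label{herzog}
There is a minimal free resolution $L$ of $k$ over $R$ that contains $F$ as a
subcomplex, with $L_0=F_0$ and each $F_n$ a direct summand of $L_n$.

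Indeed, let $G$ be a minimal free resolution of $k$ over $S$, with $G_0=S$.
Let $S$ act on $F$ through $\psi$, and set $L=G\otimes_SF$. This is a complex
of finite free $R$-modules, and it is minimal because
$\psi(\fn)\subseteq\fm$. As $\vf\psi=\id_S$, the quasiisomorphism $F\to S$ is
$S$-linear, so it induces a quasiisomorphism $L\to G\otimes_SS=G$. Thus $L$
resolves $k$. The subcomplex $G_0\otimes_SF=F$ has the stated properties.
\end{chunk}

\begin{chunk}\label{comparison}
Let $C$ be a minimal complex and $\alpha\colon C_d\to k$ a linear map. There
is a chain map $\Theta\colon C\to L$ of degree $-d$ with $\eps\Theta=\alpha$
on $C_d$, and any two such maps are congruent modulo $\fm L$.

Indeed, $\alpha\dd=0$ because $C$ is minimal. The comparison theorem
\cite[(2.2.6), (2.2.7)]{We}, applied to the truncation $C_{\geqslant d}$,
shows that $\Theta$ exists and is unique up to homotopy. A map of the form
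$\dd h\pm h\dd$ has its image in $\fm L$, since $C$ and $L$ are both minimal.
\end{chunk}

The next lemma turns a condition in a single degree into a conclusion in all
degrees.

\begin{lemma}\label{lowering}
Let $C$ be a minimal complex, $\gamma\colon C\to F$ a morphism, and
$\theta\colon C\to C$ a chain map of degree $-d$, where $d\ge1$. Assume that
some linear map $\alpha\colon F_d\to k$ satisfies
$\alpha\gamma=\eps\gamma\theta$ on $C_d$. For every $v\in C$ one then has
\[
\gamma\theta(v)\notin\fm F\implies\gamma(v)\notin\fm F
\]
\end{lemma}

\begin{proof}
By \eqref{herzog}, we may view $\gamma$ as a morphism to $L$ and extend
$\alpha$ to $L_d$. By \eqref{comparison}, there is a chain map
$\Theta\colon L\to L$ of degree $-d$ with $\eps\Theta=\alpha$ on $L_d$. The
chain maps $\Theta\gamma$ and $\gamma\theta$ from $C$ to $L$ satisfy
$\eps\Theta\gamma=\alpha\gamma=\eps\gamma\theta$ on $C_d$, so they are
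congruent modulo $\fm L$, again by \eqref{comparison}. Hence
$\gamma(v)\in\fm F$ implies $\gamma\theta(v)\in F\cap\fm L=\fm F$.
\end{proof}

We apply the lemma twice. When $S=k$, the first application is a form of
Serre's result \cite{Se} on the Koszul complex inside the resolution of $k$.
The second one concerns the complex that Tate \cite{Ta} obtains by killing one
cycle of degree one; its multiplicative structure plays no role.

\begin{proof}[Proof of Theorem \emph{\ref{cycles}}]
Choose a basis $x_1,\dots,x_c$ of $F_1$, and let $E=\ext_RF_1$ be the Koszul
complex on the generators $\dd(x_1),\dots,\dd(x_c)$ of $I$. It satisfies
$\dd(E)\subseteq IE$ and coincides with $F$ in degrees $0$ and $1$. Extend
this identification to a morphism $\kappa\colon E\to F$. Set $\omega_0=1$ and
$\omega_n=x_1\wedge\dots\wedge x_n$ for $1\le n\le c$.

\smallskip

\emph{Degrees $n\le c$}.
For $1\le n\le c$, let $\theta_n\colon E\to E$ be contraction with the linear
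form on $E_1$ that sends $x_n$ to $1$ and the other $x_i$ to $0$. It is a
chain map of degree $-1$, and $\theta_n(\omega_n)=\pm\omega_{n-1}$. As
$\kappa$ is the identity in degree $1$, Lemma \ref{lowering} applies to
$\kappa$ and $\theta_n$. Starting from $\kappa(\omega_0)=1$, we get by
induction
\[
\kappa(\omega_n)\notin\fm F\quad\text{for}\quad0\le n\le c
\]
Since $\dd(\omega_n)$ lies in $IE$, we may take $w=\kappa(\omega_n)$.

\smallskip

\emph{Degrees $n=c+2j$ with $j\ge1$}.
As $\vf$ is not c.i., one has $\operatorname{H}_1(E)\ne0$; see
\cite[(16.5)]{Ma}. The cycles in $E_1=F_1$ form the module $\dd(F_2)$, while
the boundaries of $E$ form $\dd\kappa(E_2)$. It follows that
$\kappa(E_2)\ne F_2$. By Nakayama's Lemma, there are a linear map
$\alpha\colon F_2\to k$ and an element $f\in F_2$ with
\[
\alpha\kappa(E_2)=0\qquad\text{and}\qquad\alpha(f)=1
\]
Set $z=\dd(f)$; this is a cycle in $\fm E_1$. Take symbols $y_j$ of degree
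$2j$ for $j\ge0$, put $y_{-1}=0$, and define
\[
T=\bigoplus_{j\ge0}Ey_j\qquad\text{with}\qquad
\dd(ey_j)=\dd(e)y_j+(z\wedge e)y_{j-1}
\]
The equalities $\dd(z\wedge e)=-z\wedge\dd(e)$ and $z\wedge z=0$ give
$\dd^2=0$. Thus $T$ is a minimal complex, containing $E=Ey_0$, and
$\theta(ey_j)=ey_{j-1}$ defines a chain map $\theta\colon T\to T$ of degree
$-2$.

One has $\dd(y_1)=z=\dd(f)$, so $\kappa$ extends to the subcomplex
$E\oplus Ry_1$ by $y_1\mapsto f$. The remaining basis elements of $T$ have
degree at least $3$, and $F$ is exact in positive degrees, so this map extends
further, degree by degree, to a morphism $\gamma\colon T\to F$.

On $T_2=E_2\oplus Ry_1$ the maps $\alpha\gamma$ and $\eps\gamma\theta$ agree:
both vanish on $E_2$ and send $y_1$ to $1$. Hence Lemma \ref{lowering} applies
to $\gamma$ and $\theta$. We have $\theta(\omega_cy_j)=\omega_cy_{j-1}$ and
$\gamma(\omega_cy_0)=\kappa(\omega_c)\notin\fm F$, so induction yields
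\[
\gamma(\omega_cy_j)\notin\fm F\quad\text{for all}\quad j\ge0
\]
Finally, $z\wedge\omega_c$ lies in $E_{c+1}=0$, so
$\dd(\omega_cy_j)=\dd(\omega_c)y_j$ is in $IT$. We may therefore take
$w=\gamma(\omega_cy_j)$.
\end{proof}

\section{Gaps over algebra retracts}

We keep the notation of the preceding section. The element found there gives
non-zero classes in homology and in cohomology alike. The assertion about Tor
below is known from \cite{Ro} when $M=S$, and from \cite[\S2]{AI} in general.

\begin{theorem}\label{gaps}
Let $M$ be a non-zero finite $S$-module. If $\vf$ is not c.i., then for every
$n\ge0$ with $n\equiv c\pmod2$ the following hold.
\begin{enumerate}
\item[\rm(1)] $\Tor^R_n(S,M)\ne0$.
\item[\rm(2)] $\Ext_R^{n+i}(S,M)\ne0$ for some $i$ with $0\le i\le\depth_SM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $w\in F_n$ as in Theorem \ref{cycles}. As $w$ is not in $\fm F_n$, there
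is a linear map $\pi\colon F_n\to R$ with $\pi(w)=1$.

(1) Choose $b\in M\setminus\fm M$. Since $\dd(w)\in IF$ and $IM=0$, the
element $w\otimes b$ is a cycle in $F\otimes_RM$. The map $\pi\otimes M$ sends
it to $b$, and sends every boundary into $\fm M$, because $F$ is minimal.
Thus $w\otimes b$ is not a boundary.

(2) We induce on $\depth_SM$. When the depth is zero, choose $b\in M$ with
$b\ne0$ and $\fm b=0$. Define $\beta\colon F_n\to M$ by $\beta(v)=\pi(v)b$.
This is a cocycle in $\Hom_R(F,M)$, because $F$ is minimal. Every coboundary
vanishes on $w$, since $\dd(w)\in IF$ and $IM=0$. As $\beta(w)=b\ne0$, we get
$\Ext^n_R(S,M)\ne0$.

When the depth is positive, choose an $M$-regular element $s\in\fn$. The
module $M/sM$ is non-zero, of depth $\depth_SM-1$. By induction, the middle
term of the exact sequence
\[
\Ext_R^{n+i}(S,M)\lra\Ext_R^{n+i}(S,M/sM)\lra\Ext_R^{n+i+1}(S,M)
\]
is non-zero for some $i$ with $0\le i\le\depth_SM-1$. Hence so is one of the
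outer terms.
\end{proof}

\section{Smoothness}

We now let $K$, $S$, $M$, and $\fq$ be as in the Main Theorem. It remains to
express its conditions in terms of a retract of a local ring, and for this we
recall two classical facts.

\begin{chunk}\label{hochschild}
The ring $R=S\otimes_KS$ is noetherian. Let $\mu\colon R\to S$ be the
multiplication map and $I$ its kernel, so that $\Omega_{S|K}=I/I^2$ is a
finite $S$-module. By \cite[(9.1.5)]{We} there are identifications
\[
\HH_n(S|K;M)=\Tor_n^R(S,M)\qquad\text{and}\qquad\HH^n(S|K;M)=\Ext^n_R(S,M)
\]
the first because $S$ is flat over $K$, the second provided it is projective.

The isomorphism $I/I^2\cong\Tor_1^R(S,S)$ extends to a homomorphism of graded
algebras $\lambda\colon\ext_S\Omega_{S|K}\to\Tor^R(S,S)$. The maps
$\lambda_n^M$ and $\lambda^n_M$ are obtained by combining $\lambda$ with the
natural maps
\begin{align*}
\Tor^R_n(S,S)\otimes_SM&\lra\Tor_n^R(S,M)\\
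\Ext^n_R(S,M)&\lra\Hom_S(\Tor^R_n(S,S),M)
\end{align*}

Set $\fp=\mu^{-1}(\fq)$, and let $\vf\colon R_\fp\to S_\fq$ be induced by
$\mu$. The map $s\mapsto s\otimes1$ induces a section of $\vf$. Since $R$ is
noetherian and $S$ is finite over it, localizing the modules and maps above at
$\fq$ gives the corresponding ones for $R_\fp$, $S_\fq$, and $M_\fq$.
\end{chunk}

\begin{chunk}\label{diagonal}
We use the description of smoothness by means of the diagonal; see
\cite[Proposition C]{An} or \cite[(1.1)]{AI2}. A flat $K$-algebra $B$
essentially of finite type is smooth if and only if the multiplication map
$B\otimes_KB\to B$ becomes c.i.\ after localization at each prime ideal of
$B$.

For $B=S_\fq$ these localized maps are $\vf$ and its localizations. A regular
sequence stays regular on localizing at a prime that contains it, so $S_\fq$
is smooth over $K$ exactly when $\vf$ is c.i.
\end{chunk}

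\begin{proof}[Proof of the Main Theorem]
Whenever cohomology is mentioned, $S$ is assumed to be projective over $K$.

(i) $\implies$ (ii$_*$) and (ii$^*$).
By \eqref{diagonal}, a regular sequence generates $I_\fp$. Its Koszul complex
$E$ is a differential graded algebra that resolves $S_\fq$ over $R_\fp$, and
$\dd(E)\subseteq I_\fp E$. Therefore the complexes
\[
E\otimes_{R_\fp}S_\fq\,,\qquad E\otimes_{R_\fp}M_\fq\,,\qquad
\Hom_{R_\fp}(E,M_\fq)
\]
have zero differentials. The first one is then the algebra
$\Tor^R(S,S)_\fq$, which is thus the exterior algebra on the free module
$E_1\otimes_{R_\fp}S_\fq\cong\Omega_{S_\fq|K}$. So $\lambda_\fq$ is bijective.
The two natural maps in \eqref{hochschild} localize to the standard
isomorphisms
\begin{align*}
(E_n\otimes_{R_\fp}S_\fq)\otimes_{S_\fq}M_\fq&\cong E_n\otimes_{R_\fp}M_\fq\\
\Hom_{R_\fp}(E_n,M_\fq)&\cong\Hom_{S_\fq}(E_n\otimes_{R_\fp}S_\fq,M_\fq)
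\end{align*}
Hence $(\lambda_n^M)_\fq$ and $(\lambda^n_M)_\fq$ are bijective for all $n$.

(ii$_*$) $\implies$ (iii$_*$), and (ii$^*$) $\implies$ (iii$^*$).
The high exterior powers of the finite module $\Omega_{S|K}$ are zero.

(iii$^*$) $\implies$ (iv$^*$).
The depth of $M_\fq$ does not exceed its dimension.

(iii$_*$) or (iv$^*$) $\implies$ (i).
Of the two integers $n$ provided by the hypothesis, one has the same parity as
the minimal number of generators of $I_\fp$. In view of \eqref{hochschild},
Theorem \ref{gaps} applied to $\vf$ and $M_\fq$ forces $\vf$ to be c.i. By
\eqref{diagonal}, the $K$-algebra $S_\fq$ is smooth.
\end{proof}

An example from \cite[\S5]{AI} marks the limits of Theorem \ref{gaps}.

\begin{example}
Take $K=\mathbb Z$, $M=S=\mathbb Z[\sqrt2]$, and $\fq=(\sqrt2)$. The algebra
$S_\fq$ is not smooth, and $c=1=\depth S_\fq$. As computed in \cite{AI},
Hochschild homology vanishes in positive even degrees and Hochschild cohomology
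vanishes in odd degrees. So the parity condition in Theorem \ref{gaps} cannot
be dropped, and in part (2) one cannot always take $i=0$. This leaves open
whether the intervals in (iv$^*$), which come in both parities, can be
shortened further.
\end{example}

\end{document}
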